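# Polyteams and the Universal Quantifier Hierarchy of Dependence Logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dependence logic is as expressive as existential second-order logic, but the known translation into it doubles the number of universal quantifiers. Durand and Kontinen proved $\mathrm D(k\forall)\le \mathrm{ESO}_f(k\forall)\le \mathrm D(2k\forall)$, leaving open what $k$ universal quantifiers express and whether each further quantifier adds expressive power. We answer both questions with the help of poly-dependence atoms. For every $k\ge2$, the logics $\mathrm D(k\forall)$ and $\mathrm{ESO}_f(k\forall)$ are equivalent over all structures, and so $\mathrm D(k\forall)$ captures nondeterministic time $O(n^k)$. For $k=1$ the equivalence fails in every vocabulary, although it holds over finite ordered structures. The hierarchy is therefore strict at every level. We also close the corresponding gaps for independence logic under strict semantics and for Henkin prefixes over finite structures.

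## 1 Introduction

Dependence logic [14] adds to first-order logic atoms $\mathrm{dep}(\bar x,y)$, which state that $y$ is a function of $\bar x$. Following Hodges [13], its formulae are evaluated on sets of assignments, called teams. Its sentences have the expressive power of existential second-order logic (ESO), and by Fagin's theorem [7] they define the NP classes of finite structures. Much later work refines this correspondence by limiting syntactic resources (see the survey [5]). The resource studied here is the number of universal quantifiers.

On the second-order side this measure is well understood. The fragment $\mathrm{ESO}_f(k\forall)$, consisting of Skolem normal forms with $k$ universal quantifiers, captures nondeterministic time $O(n^k)$ on random access machines [10]. Durand and Kontinen [4] introduced the analogous fragment $\mathrm D(k\forall)$ of dependence logic and proved
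$$\mathrm D(k\forall)\le \mathrm{ESO}_f(k\forall)\le \mathrm D(2k\forall).$$
From this they obtained $\mathrm D(k\forall)<\mathrm D((2k+2)\forall)$. To our knowledge, the exact power of $\mathrm D(k\forall)$ and the separation of all consecutive levels have remained open since then.

Related logics have been studied in the same way. Under lax semantics the hierarchy of independence logic collapses [8]. Under strict semantics, Hannula and Kontinen [11] showed that inclusion logic matches $\mathrm{ESO}_f(k\forall)$ level by level. For independence logic their translations use $2k$ universal quantifiers in one direction and $k+1$ in the other.

The difficulty is that a second-order sentence may apply one function to several arguments, as in $f(f(z))=z$. If the values of the terms are stored in the columns of a team, then different columns must be compared across different rows. A dependence atom, however, compares each column only with itself.

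Polyteam semantics, introduced by Hannula, Kontinen and Virtema [12], provides the right atom for this purpose. A formula is evaluated on a family of teams, and a *poly-dependence atom* makes columns of two teams describe the same function. We take two ideas from [12]: passing Skolem functions between teams by such atoms, and representing a polyteam by a single team. The representation in [12] gives each team its own columns. We give each team its own rows, so that poly-dependence can be enforced by ordinary dependence atoms. The remaining task is to fit two teams, each enumerating $A^k$, into the rows produced by only $k$ universal quantifiers, and to certify that this has been done.

In Section 2 we reduce second-order sentences to poly-dependence conditions on two teams. Section 3 develops the representation and proves $\mathrm D(k\forall)\equiv\mathrm{ESO}_f(k\forall)$ for $k\ge2$. Section 4 settles the case $k=1$ and shows that the hierarchy is strict. Section 5 treats independence logic and Henkin prefixes.

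## 2 From Skolem functions to poly-dependencies

We first recall team semantics and the fragments under study, together with a normal form. We then describe the functions of a second-order sentence by poly-dependence atoms.

### 2.1 Fragments of dependence logic

A vocabulary is a finite set of relation, function and constant symbols. A *team* of a structure $\mathfrak A$ is a set $X$ of assignments, or *rows*, from a common finite set of variables into the domain $A$. We write $X(\bar x)$ for $\{s(\bar x)\mid s\in X\}$. Formulae of dependence logic $\mathrm D$ are built with $\wedge,\vee,\exists,\forall$ from first-order literals and atoms $\mathrm{dep}(\bar t,t)$, where $\bar t,t$ are terms.

**Definition 1 (Team semantics).** A team $X$ satisfies

- a literal, if every row of $X$ satisfies it;
- $\mathrm{dep}(\bar t,t)$, if any two rows that agree on $\bar t$ agree on $t$;
- $\psi\wedge\chi$, if it satisfies both conjuncts;
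- $\psi\vee\chi$, if it is the disjoint union of a team satisfying $\psi$ and a team satisfying $\chi$;
- $\exists x\psi$, if $X[F/x]=\{s(F(s)/x)\mid s\in X\}$ satisfies $\psi$ for some $F\colon X\to A$;
- $\forall x\psi$, if $X[A/x]=\{s(a/x)\mid s\in X,\ a\in A\}$ satisfies $\psi$.

A sentence is true in $\mathfrak A$ if the team $\{\emptyset\}$ satisfies it.

These are the *strict* clauses. Formulae of $\mathrm D$ are downwards closed, that is, preserved under subteams. Hence the lax clauses, which allow overlapping splits and several witnesses, define the same satisfaction relation for $\mathrm D$.

A quantifier-free first-order formula holds in a team exactly when it holds in each row. Inside such formulae we use $\neg$ and $\to$ as abbreviations. The *arity* of $\mathrm{dep}(\bar t,t)$ is the length of $\bar t$, and an atom of arity zero is written $\mathrm{dep}(t)$. An atom with a tuple on the right abbreviates a conjunction of atoms.

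**Definition 2 ([4]).** Let $k\ge1$. The fragment $\mathrm D(k\forall)$ consists of the sentences of $\mathrm D$ with at most $k$ occurrences of $\forall$ in which no variable is quantified twice. The fragment $\mathrm{ESO}_f(k\forall)$ consists of the sentences $\exists\bar f\,\forall\bar z\,\psi$, where $\bar f$ lists function symbols of any arities, $|\bar z|\le k$, and $\psi$ is quantifier-free.

We write $\mathcal L\le\mathcal L'$ if every sentence of $\mathcal L$ has an equivalent in $\mathcal L'$, and use $\equiv$ and $<$ accordingly.

We assume throughout that structures have at least two elements. This loses nothing. On one-element structures every sentence is equivalent to some $\exists c\,\chi(c)$ with $\chi$ quantifier-free and first-order. If a translation $\forall\bar x\,\theta$ is correct on all other structures, then
$$\exists c\,\exists d\,\forall\bar x\,\big((c\ne d\wedge\theta)\vee(c=d\wedge x_1=c\wedge\chi(c))\big)$$
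is correct on all structures. The same device applies to Skolem normal forms.

Let $\mathrm{NTIME}(n^k)$ consist of the isomorphism-closed classes of finite structures recognised in time $O(n^k)$ by a nondeterministic random access machine, in the sense of [10]. Here $n$ is the size of the domain. The second item below is a consequence of the first and of the nondeterministic time hierarchy [3]; see [4].

**Theorem 3 ([10, 3]).** *For every vocabulary and every $k\ge1$, the following hold over finite structures.*

1. *$\mathrm{ESO}_f(k\forall)$ captures $\mathrm{NTIME}(n^k)$, and it suffices to quantify functions of arity at most $k$.*
2. *$\mathrm{ESO}_f(k\forall)<\mathrm{ESO}_f((k+1)\forall)$.*

### 2.2 A normal form

The next lemma and its corollary are essentially from [4]. We include a proof because Section 4 depends on the exact form.

**Lemma 4.** *Every $\phi\in\mathrm D(k\forall)$ is equivalent to a sentence $\forall x_1\ldots\forall x_k\exists\bar y\,(\theta\wedge\delta)$, where $\theta$ is quantifier-free and first-order, and $\delta$ is a conjunction of dependence atoms over variables.*

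*Proof.* Rename variables so that the universal ones are among $\bar x=x_1\ldots x_k$ and the existential ones are not. For each occurrence $\psi$ of a subformula, let $V_\psi$ list the variables quantified above $\psi$.

The tuple $\bar y$ consists of the existential variables of $\phi$, a variable $c$, a variable $e_\psi$ for every $\psi$, and variables $\bar u_\psi,v_\psi$ for every dependence atom $\psi$. Write $[\psi]$ for $e_\psi=c$. The conjuncts of $\theta\wedge\delta$ are:

- $\mathrm{dep}(c)$, $[\phi]$, and $\mathrm{dep}(V_\psi,e_\psi)$ for every $\psi$;
- $[\psi]\to\psi$, if $\psi$ is a literal;
- $\bar u_\psi=\bar t$, $\ [\psi]\to v_\psi=t$, and $\mathrm{dep}(e_\psi\bar u_\psi,v_\psi)$, if $\psi$ is $\mathrm{dep}(\bar t,t)$;
- $[\psi]\to([\chi]\circ[\chi'])$, if $\psi$ is $\chi\circ\chi'$ with $\circ\in\{\wedge,\vee\}$;
- $[\psi]\to[\chi]$, if $\psi$ is $\forall z\chi$ or $\exists z\chi$, and in the latter case also $\mathrm{dep}(V_\psi,z)$.

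Suppose that $\phi$ is true. Fix an evaluation, which provides a team $X_\psi$ for every $\psi$ and a witnessing function for every existential quantifier. Extend these functions arbitrarily to all assignments over the relevant variables, and fix distinct elements $0,1$.

For each value of $\bar x$, compute the existential variables of $\phi$ by these functions and set $c=0$. Set $e_\psi=0$ if the restriction of the row to $V_\psi$ is in $X_\psi$, and $e_\psi=1$ otherwise. For a dependence atom $\psi$ set $\bar u_\psi=\bar t$, and set $v_\psi=t$ if $e_\psi=0$ and $v_\psi=0$ otherwise. All conjuncts are then satisfied.

Conversely, let $Y$ be a team that is produced by the prefix and satisfies the conjuncts. Let $X_\psi$ consist of the restrictions to $V_\psi$ of the rows satisfying $[\psi]$. We show by induction, using downward closure, that $X_\psi$ satisfies $\psi$.

The atomic cases are immediate. For conjunction and disjunction, $X_\psi$ is contained in $X_\chi\cap X_{\chi'}$ and in $X_\chi\cup X_{\chi'}$, respectively. For $\exists z\chi$, the atom $\mathrm{dep}(V_\psi,z)$ gives a function $F$ with $X_\psi[F/z]\subseteq X_\chi$.

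Finally let $\psi$ be $\forall x_i\chi$. On $Y$, the variables in $V_\psi$ and the variable $e_\psi$ are determined by the universal variables in $V_\psi$, and $x_i$ is not one of these. Passing to the row that differs on $\bar x$ only in the value of $x_i$ therefore preserves $V_\psi$ and $[\psi]$. Hence $X_\psi[A/x_i]\subseteq X_\chi$. Since $X_\phi=\{\emptyset\}$, the sentence $\phi$ is true. ∎

**Corollary 5 ([4]).** $\mathrm D(k\forall)\le\mathrm{ESO}_f(k\forall)$.

*Proof.* In the normal form, replace each atom $\mathrm{dep}(\bar u,v)$ by $v=g(\bar u)$ for a new function symbol $g$. Then replace each existential variable $y$ by $f_y(\bar x)$, and quantify the new symbols. ∎

### 2.3 Two teams and their shared functions

**Poly-dependence [12].** A polyteam $(X_0,X_1)$ satisfies $\mathrm{dep}(\bar u,u\,/\,\bar v,v)$ if
$$s(\bar u)=s'(\bar v)\ \text{ implies }\ s(u)=s'(v)\qquad\text{for all }s\in X_0,\ s'\in X_1.$$
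The terms before the slash always refer to $X_0$ and those after it to $X_1$, so we omit the sorts used in [12].

Fix a sentence $\Phi=\exists\bar f\,\forall\bar z\,\psi$ with $|\bar z|=k$. Let $t_1,\ldots,t_r$ be the subterms of $\psi$ whose outermost symbol is in $\bar f$, each listed after its own subterms. Take new variables $\bar y=y_1\ldots y_r$. For an expression $e$, let $e^*$ be obtained by replacing each maximal occurrence of a term $t_j$ by $y_j$.

If $t_j$ is $f(\bar o)$, put $\bar u_j:=\bar o^{\,*}$. The variables of $\bar u_j$ are among $\bar z,y_1,\ldots,y_{j-1}$. Write $j\sim l$ if $t_j$ and $t_l$ have the same outermost symbol.

**Example 6.** A finite structure has even size if and only if it satisfies
$$\Phi_{\rm even}:=\exists f\,\forall z\,\big(f(z)\ne z\wedge f(f(z))=z\big).$$
Here $\psi^*$ is $y_1\ne z\wedge y_2=z$, with $\bar u_1=z$ and $\bar u_2=y_1$. The atoms $\mathrm{dep}(z,y_1)$ and $\mathrm{dep}(y_1,y_2)$ describe two possibly different functions. The poly-dependence atom $\mathrm{dep}(z,y_1\,/\,y_1,y_2)$ is needed to link them.

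The next lemma shows that it is enough to compare rows of *different* teams, provided that both teams enumerate $A^k$.

**Lemma 7.** *Let $X_0,X_1$ be teams with domain $\bar z\bar y$ that satisfy $\psi^*$, and suppose that $X_0(\bar z)=X_1(\bar z)=A^k$. If $(X_0,X_1)$ satisfies $\mathrm{dep}(\bar u_j,y_j\,/\,\bar u_l,y_l)$ whenever $j\sim l$, then $\mathfrak A\models\Phi$.*

*Proof.* Suppose that $s\in X_0$ and $s'\in X_1$ agree on $\bar z$. By induction on $j$ they agree on $\bar u_j$, and hence on $y_j$ by the atom with $l=j$. Thus $s=s'$. Both teams contain every value of $\bar z$, so $X_0=X_1$.

For $f$ in $\bar f$, consider the pairs $(s(\bar u_j),s(y_j))$, where $s\in X_0$ and $t_j$ has outermost symbol $f$. As $X_0=X_1$, the atoms say that these pairs form a partial function. Interpret $f$ by a total extension of it.

By induction on $j$, the value of $t_j$ at $s(\bar z)$ is $s(y_j)$ for every $s\in X_0$. Since $X_0$ satisfies $\psi^*$ and $X_0(\bar z)=A^k$, the formula $\psi$ holds for all values of $\bar z$. ∎

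## 3 Representing two teams in one

A prefix $\forall x_1\ldots\forall x_k\exists\bar v$ produces one row for each tuple in $A^k$. We divide these rows into two parts and let each row store several assignments. Section 3.1 shows that such a division yields a translation from $\mathrm{ESO}_f(k\forall)$, and Section 3.2 constructs the division for $k\ge2$.

### 3.1 Doubling schemes

**Definition 8.** Let $\bar x=x_1\ldots x_k$ and $\bar v$ be variables. Consider a quantifier-free team formula $\gamma$, a quantifier-free first-order formula $\alpha$, and $k$-tuples $\bar z^1,\ldots,\bar z^m$ of variables, all over $\bar x\bar v$.

A team $Y$ with domain $\bar x\bar v$ is *admissible* if it satisfies $\gamma$ and has exactly one row for each value of $\bar x$ in $A^k$. Let $Y_0$ consist of the rows satisfying $\alpha$, and let $Y_1:=Y\setminus Y_0$. The data form a *$k$-ary doubling scheme* for a class $\mathcal K$ of structures if, for every $\mathfrak A\in\mathcal K$,

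1. an admissible team exists, and
2. every admissible team satisfies $Y_i(\bar z^1)\cup\dots\cup Y_i(\bar z^m)=A^k$ for $i=0,1$.

**Theorem 9.** *Suppose that $\mathcal K$ has a $k$-ary doubling scheme. Then every $\Phi\in\mathrm{ESO}_f(k\forall)$ is equivalent over $\mathcal K$ to a sentence $\forall\bar x\,\exists\bar v\,(\gamma\wedge\rho)$, where $\rho$ is a formula of $\mathrm D$ without universal quantifiers. The arity of each dependence atom in $\rho$ is that of a function quantified in $\Phi$.*

*Proof.* We use the notation of Section 2.3. Take new copies $\bar y^1,\ldots,\bar y^m$ of $\bar y$. Let $\psi^p$ and $\bar u_j^p$ be obtained from $\psi^*$ and $\bar u_j$ by substituting $\bar z^p\bar y^p$ for $\bar z\bar y$. For $j\sim l$ and $1\le p,q\le m$ define
$$\eta_{jl}^{pq}:=\exists\bar w\,\exists w\,\Big(\mathrm{dep}(\bar w,w)\wedge\big(\alpha\to\bar ww=\bar u_j^p\,y_j^p\big)\wedge\big(\neg\alpha\to\bar ww=\bar u_l^q\,y_l^q\big)\Big),$$
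with new variables $\bar ww$ in each of these formulae. Put
$$\rho:=\exists\bar y^1\ldots\exists\bar y^m\Big(\bigwedge_p\psi^p\wedge\bigwedge_{j\sim l}\ \bigwedge_{p,q}\eta_{jl}^{pq}\Big).$$

Suppose that $\mathfrak A\models\Phi$, and fix witnessing functions. Choose an admissible team. In each row let $y_j^p$ be the value of $t_j$ at $\bar z^p$. Then every $\psi^p$ holds. In $\eta_{jl}^{pq}$ the two implications determine $\bar ww$, and every row satisfies $w=f(\bar w)$, where $f$ is the common outermost symbol of $t_j$ and $t_l$. Hence $\mathrm{dep}(\bar w,w)$ holds.

Conversely, suppose that the translated sentence is true. Let $Y$ be the admissible team used in its evaluation, extended with the chosen values of $\bar y^1,\ldots,\bar y^m$. For $i=0,1$ define a team with domain $\bar z\bar y$ by
$$X_i:=\{\,\bar z\bar y\mapsto s(\bar z^p\bar y^p)\mid s\in Y_i,\ 1\le p\le m\,\}.$$
Both teams satisfy $\psi^*$, and $X_i(\bar z)=A^k$ by Definition 8.

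Let $j\sim l$, $s\in Y_0$ and $s'\in Y_1$, and suppose that $s(\bar u_j^p)=s'(\bar u_l^q)$. In the evaluation of $\eta_{jl}^{pq}$ these rows receive the same value of $\bar w$, and hence of $w$. Thus $s(y_j^p)=s'(y_l^q)$. It follows that $(X_0,X_1)$ satisfies the poly-dependence atoms of Lemma 7, and so $\mathfrak A\models\Phi$. ∎

### 3.2 At least two universal quantifiers

Every set with at least two elements can be partitioned into blocks of size two or three. Colour the elements $0$ and $1$ so that each block contains both colours. We call the result a *coloured partition*. If every element stores its whole block, then each colour class stores the whole domain. Two universal quantifiers suffice to verify this property.

**Lemma 10.** *For $k\ge2$ the class of all structures has a $k$-ary doubling scheme in which $\gamma$ is a formula of $\mathrm D$ with atoms of arity one.*

*Proof.* Let $\bar v=t\,a_1a_2a_3\,b_0b_1$. Let $\alpha$ be $t=x_2$, and let $\beta$ be $x_1=a_1\vee x_1=a_2\vee x_1=a_3$. Define
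$$\gamma:=\mathrm{dep}(x_2,t\,a_1a_2a_3)\wedge\mathrm{dep}(x_1,b_0b_1)\wedge(x_2=b_0\to\alpha\wedge\beta)\wedge(x_2=b_1\to\neg\alpha\wedge\beta),$$
and let $\bar z^p:=(x_1,a_p,x_3,\ldots,x_k)$ for $p=1,2,3$.

To obtain an admissible team, fix a coloured partition. As functions of $x_2$, let $a_1,a_2,a_3$ list the block of $x_2$, possibly with a repetition, and let $t$ equal $x_2$ exactly when $x_2$ has colour $0$. As a function of $x_1$, let $b_i$ be an element of colour $i$ in the block of $x_1$. Then $\gamma$ holds.

Now let $Y$ be any admissible team, $i\in\{0,1\}$, and $(e_1,\ldots,e_k)\in A^k$. Let $b$ be the value of $b_i$ in the rows with $x_1=e_2$. A row with $x_1=e_2$ and $x_2=b$ lies in $Y_i$ and has $a_p=e_2$ for some $p$. Both facts depend only on the value of $x_2$. Therefore the row with $\bar x=(e_1,b,e_3,\ldots,e_k)$ also lies in $Y_i$, and it maps $\bar z^p$ to $(e_1,\ldots,e_k)$. ∎

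Corollary 5, Theorem 9 and Lemma 10 together give our main result.

**Theorem 11.** *For every vocabulary and every $k\ge2$, we have $\mathrm D(k\forall)\equiv\mathrm{ESO}_f(k\forall)$ over all structures, finite or infinite.*

Theorem 3(1) and the arity bound in Theorem 9 now yield the following.

**Corollary 12.** *For $k\ge2$, the logic $\mathrm D(k\forall)$ captures $\mathrm{NTIME}(n^k)$ over finite structures. Dependence atoms of arity at most $k$ suffice.*

## 4 One universal quantifier

Lemma 10 needs two universal variables. In this section we show that this cannot be avoided in general, and that a linear order can replace the second variable over finite structures.

### 4.1 Unordered structures

We use the sunflower lemma [6]: for all $m$ and $p$, every sufficiently large family of $m$-element sets contains $p$ sets whose pairwise intersections coincide.

**Theorem 13.** *Let $\phi\in\mathrm D(1\forall)$ be a sentence of the empty vocabulary. The set of sizes of the finite models of $\phi$ is finite or cofinite.*

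*Proof.* Write $\phi$ as $\forall x\exists\bar y(\theta\wedge\delta)$ by Lemma 4. Let $V$ be the set of its variables and $m:=|V|$. The *agreement set* of two rows is the set of variables on which they agree. A team satisfies $\mathrm{dep}(\bar u,v)$ if and only if each of its agreement sets that contains $\bar u$ also contains $v$.

Suppose that $\phi$ has a model $A$ of sufficiently large finite size $n$. We show that it has a model of every size $N\ge n+m$. Let $Y$ be a team that satisfies $\theta\wedge\delta$ and has one row for each value of $x$.

View each row as a set of $m$ variable–value pairs. The sunflower lemma gives $m^2+2$ rows, called *petals*, any two of which have the same agreement set $K$. Then $x\notin K$, and on each variable outside $K$ the petals take pairwise distinct values. We need two observations.

(i) Some petal $r$ satisfies $r(v)\ne r(v')$ for all $v\notin K$ and $v'\in K$. Indeed, each pair $(v,v')$ excludes at most one petal.

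(ii) For every $s\in Y$, the set $K_s:=\{v\in K\mid s(v)=r(v)\}$ is an agreement set of $Y$. Indeed, for each $v\notin K$ at most one petal agrees with $s$ on $v$. So some petal agrees with $s$ nowhere outside $K$, and its agreement set with $s$ is $K_s$.

Let $o_0,\ldots,o_{h-1}$ be the distinct values of $r$ outside $K$, with $o_0=r(x)$. Add to $A$ a disjoint copy of $\mathbb Z_q$, where $q=N-n\ge m\ge h$. For $b\in\mathbb Z_q$, let $r_b$ be the row that agrees with $r$ on $K$ and has $b+j$ wherever $r$ has $o_j$.

Then $r_b(x)=b$. By (i), the row $r_b$ satisfies the same equalities as $r$, and hence satisfies $\theta$. Two distinct new rows have agreement set $K$, and a new row and an old row $s$ have agreement set $K_s$. All these sets are already agreement sets of $Y$. Thus $Y\cup\{r_b\mid b\in\mathbb Z_q\}$ satisfies $\theta\wedge\delta$ and witnesses $\phi$ in a structure of size $N$. ∎

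**Corollary 14.** *For every vocabulary, $\mathrm D(1\forall)<\mathrm{ESO}_f(1\forall)$, already over finite structures.*

*Proof.* Suppose that $\phi\in\mathrm D(1\forall)$ is equivalent to $\Phi_{\rm even}$ over finite structures. Consider the structures in which all relations are empty, all functions are first projections, and all constants denote the same element. Over these we can eliminate the vocabulary from $\phi$, replacing the constants by one outermost existential variable. The result is a sentence of $\mathrm D(1\forall)$ that defines even size in the empty vocabulary. This contradicts Theorem 13. ∎

**Theorem 15.** *For every vocabulary and every $k\ge1$, we have $\mathrm D(k\forall)<\mathrm D((k+1)\forall)$, already over finite structures.*

*Proof.* For $k=1$, Corollary 14 and Theorem 11 give $\mathrm D(1\forall)<\mathrm{ESO}_f(1\forall)\le\mathrm D(2\forall)$. For $k\ge2$, combine Theorem 11 with Theorem 3(2). ∎

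### 4.2 Ordered structures

With a linear order, a doubling scheme can be verified by counting, since an injection between finite sets of equal size is surjective.

**Theorem 16.** *Over finite structures with a distinguished linear order $<$, we have $\mathrm D(1\forall)\equiv\mathrm{ESO}_f(1\forall)$. Hence $\mathrm D(k\forall)$ captures $\mathrm{NTIME}(n^k)$ over these structures for every $k\ge1$.*

*Proof.* By Corollary 5 and Theorem 9, it suffices to give a unary doubling scheme. Let $\bar v=c\,d\,t\,l\,u$, let $\alpha$ be $t=x$, and let $z^1,z^2,z^3$ be $l,u,c$. Write $\mu(y)$ for $y=c\wedge c=d$. This formula sets one element aside when the size of the domain is odd. Define
$$\beta:=\neg\mu(x)\wedge l<c\wedge\neg(u<c)\wedge\neg\mu(u)\wedge\mathrm{dep}(l,x)\wedge\mathrm{dep}(u,x),$$
$$\gamma:=\mathrm{dep}(c)\wedge\mathrm{dep}(d)\wedge\big(\mu(x)\vee(\alpha\wedge\beta)\vee(\neg\alpha\wedge\beta)\big).$$
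For fixed values of $c$ and $d$, put $L:=\{a\mid a<c\}$ and $U:=\{a\mid a\ge c\text{ and }\neg\mu(a)\}$. Then $L\cup U$ is the set of elements not satisfying $\mu$.

To obtain an admissible team on $\{0,\ldots,n-1\}$, take $c=\lfloor n/2\rfloor$, and take $d=c$ exactly when $n$ is odd. Then $|L|=|U|=\lfloor n/2\rfloor$. Let $\alpha$ hold in the rows with $x\in L$ and fail in those with $x\in U$. On each of these two sets of rows, let $l$ and $u$ be bijections onto $L$ and $U$, respectively.

Conversely, let $Y$ be admissible, and let $Z_i$ consist of the rows of $Y_i$ that do not satisfy $\mu(x)$. The three disjuncts of $\gamma$ exclude each other on every row, so both $Z_i$ satisfy $\beta$. Thus $l$ and $u$ inject each $Z_i$ into $L$ and $U$, respectively. On the other hand,
$$|Z_0|+|Z_1|=|L|+|U|\ge1.$$
Hence the four sets have the same positive size, and the injections are bijections. It follows that $Z_i(l)\cup Z_i(u)\cup Z_i(c)=A$ for $i=0,1$. ∎

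## 5 Related logics

We now turn to two neighbouring hierarchies for which the known translations also double the number of universal quantifiers.

### 5.1 Independence logic

A team satisfies the independence atom $\bar y\perp_{\bar x}\bar z$ of [9] if, for any rows $s,s'$ that agree on $\bar x$, some row agrees with $s$ on $\bar x\bar y$ and with $s'$ on $\bar z$. In particular, $\mathrm{dep}(\bar w,w)$ is equivalent to $w\perp_{\bar w}w$.

Define $\mathrm{Ind}(k\forall)$ like $\mathrm D(k\forall)$, with independence atoms and the strict semantics of Definition 1. It was shown in [11] that $\mathrm{ESO}_f(k\forall)\le\mathrm{Ind}(2k\forall)$ and $\mathrm{Ind}(k\forall)\le\mathrm{ESO}_f((k+1)\forall)$.

**Theorem 17.** *For every $k\ge1$, we have $\mathrm{ESO}_f(k\forall)\le\mathrm{Ind}(k\forall)$ over all structures. Over finite structures the two logics are equivalent.*

*Proof.* For $k\ge2$ the first claim follows from Theorem 9 and Lemma 10, whose dependence atoms contain only variables. For $k=1$ we apply Theorem 9 to the following scheme. Let $\bar v=c\,d\,t\,a_1a_2a_3$, let $\alpha$ be $t=c$, let $z^p:=a_p$, and let $\gamma$ be
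$$\mathrm{dep}(c)\wedge\mathrm{dep}(d)\wedge c\ne d\wedge(x=c\to t=c)\wedge(x=d\to t=d)\wedge\bigvee_{p=1}^3x=a_p\ \wedge\ t\perp_\emptyset a_1a_2a_3 .$$

For an admissible team, take a coloured partition and elements $c,d$ of colours $0,1$. Let $t$ be $c$ or $d$ according to the colour of $x$, and let $a_1a_2a_3$ be a fixed listing of the block of $x$.

Conversely, in any admissible team, $t$ takes both values $c$ and $d$, and every element occurs in some value of $a_1a_2a_3$. By the independence atom, that value occurs in both $Y_0$ and $Y_1$. So this is a doubling scheme.

For the second claim we show that every sentence of $\mathrm{Ind}(k\forall)$ defines a class in $\mathrm{NTIME}(n^k)$, and apply Theorem 3(1). Under strict semantics only universal quantifiers increase the number of rows, so every team in an evaluation has at most $n^k$ rows. The machine guesses the splits and witnesses, and checks literals row by row.

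For an atom $\bar y\perp_{\bar x}\bar z$, it guesses a permutation of the rows, verifies that it sorts them lexicographically by $\bar x\bar y\bar z$, and removes repeated values. It then checks that, within each value of $\bar x$, consecutive values of $\bar y$ have the same list of values of $\bar z$. This condition is equivalent to the atom, and all steps take time $O(n^k)$. ∎

### 5.2 Henkin prefixes

Let $\mathrm H(k\forall)$, denoted $\mathrm{ESO}^1_f(k\forall)$ in [4], be the fragment of $\mathrm{ESO}_f(k\forall)$ in which each quantified function symbol occurs with a single argument list, consisting of distinct variables. The translation of [4] passes through this fragment:
$$\mathrm{ESO}_f(k\forall)\le\mathrm H(2k\forall)\le\mathrm D(2k\forall).$$
We show that over finite structures the exact cost of the first step is one additional quantifier. In particular, Theorem 11 cannot be obtained along this route. We use two known results.

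- For every finite set $A$, every map $A^k\to A^k$ is a composition of at most $5k-4$ maps, each of which changes only one coordinate [2].
- Let $R$ be a $k$-ary relation symbol. No ESO sentence that quantifies only functions of arity below $k$ expresses over finite structures that $|R|$ is even. For $k\ge2$ this is due to Ajtai [1] (see [4] for this formulation). For $k=1$ such a sentence is first-order.

**Theorem 18.** *Let $k\ge1$. Over finite structures, $\mathrm{ESO}_f(k\forall)\le\mathrm H((k+1)\forall)$. In the vocabulary of one $k$-ary relation symbol, $\mathrm{ESO}_f(k\forall)\not\le\mathrm H(k\forall)$.*

*Proof.* We begin with the second claim. In a sentence of $\mathrm H(k\forall)$, a function applied to all $k$ variables can be replaced by a first-order existential quantifier. The remaining functions have arity below $k$, so the sentence does not express that $|R|$ is even. This property is in $\mathrm{NTIME}(n^k)$, and hence definable in $\mathrm{ESO}_f(k\forall)$.

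For the first claim, take a sentence with universal variables $\bar x=x_1\ldots x_k$. By Theorem 3(1), and by repeating arguments, we may assume that its quantified symbols have arity $0$ or $k$. Let $x_0$ be a new universal variable.

**Removing nested terms.** For each subterm $t=f(t_1,\ldots,t_k)$ with $f$ quantified, take a new $k$-ary symbol $g_t$. A prime denotes the replacement of each maximal such subterm $t$ by $g_t(\bar x)$. We replace the matrix $\psi$ by $\psi'$, and it remains to enforce $g_t(\bar x)=f(t_1',\ldots,t_k')$.

Let $\ell:=5k^2$, and let $i_j\in\{1,\ldots,k\}$ be congruent to $j$ modulo $k$. For each $t$, quantify $k$-ary functions $e_1,\ldots,e_\ell$ and $(k+1)$-tuples $\bar h_0,\ldots,\bar h_\ell$ of $k$-ary functions. Add the conjuncts
$$\bar h_0(\bar x)=(t_1',\ldots,t_k',g_t(\bar x)),\qquad\bar h_\ell(\bar x)=(\bar x,f(\bar x)),$$
$$x_0=e_j(\bar x)\to\bar h_{j-1}(\bar x)=\bar h_j(x_1,\ldots,x_{i_j-1},x_0,x_{i_j+1},\ldots,x_k)\qquad(1\le j\le\ell).$$

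Let $E_j\colon A^k\to A^k$ replace coordinate $i_j$ by the value of $e_j$, and let $E:=E_\ell\circ\dots\circ E_1$. The conjuncts give $\bar h_{j-1}=\bar h_j\circ E_j$, and so $\bar h_0=(E,f\circ E)$. This implies the required equation. Conversely, by [2] and the insertion of identity maps, $\bar x\mapsto(t_1',\ldots,t_k')$ has a factorisation of this form. Hence the conjuncts can be satisfied whenever the equation holds.

**Fixing the argument lists.** Quantified symbols are now applied only to variables. We separate their occurrences and link them by equalities, as in the classical translation into Henkin prefixes [15].

For each quantified $k$-ary $f$ and each $k$-tuple $\bar v$ over $x_0,\ldots,x_k$, let $f[\bar v]$ be a new function symbol applied to the distinct variables of $\bar v$. Replace $f(\bar v)$ by $f[\bar v]$. Whenever $\bar v$ and $\bar v'$ differ in exactly one position, where they contain $v$ and $v'$, add the conjunct $v=v'\to f[\bar v]=f[\bar v']$. The result is in $\mathrm H((k+1)\forall)$, and the previous sentence implies it.

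For the converse, define $f$ by $f(\bar x):=f[\bar x]$. Call $\bar v$ *correct* if $f[\bar v]=f(\bar v)$ under all assignments. Suppose that $\bar v$ is correct, and that $\bar v'$ is obtained by replacing a variable $v$ that occurs exactly once in $\bar v$ by another variable $v'$. Since $v$ does not occur in $\bar v'$, we may give it the value of $v'$ without affecting $f[\bar v']$. The added conjunct then shows that $\bar v'$ is correct.

Because one variable is spare, such replacements lead from $\bar x$ to every tuple of distinct variables. Any other tuple $\bar v$ is reached from a tuple of distinct variables that retains the first occurrences in $\bar v$ and has variables outside $\bar v$ in the remaining positions. Thus all tuples are correct, and the previous sentence holds. ∎

## 6 Conclusion

We have located the universal quantifier fragments of dependence logic within existential second-order logic. With at least two universal quantifiers, dependence logic matches Skolem normal form exactly. With one it is weaker, unless a linear order is available over finite structures. The hierarchy is consequently strict at every level. The proof shares Skolem functions between two teams by poly-dependence atoms and then stores both teams in disjoint rows of a single team. The same representation determines the strict hierarchy of independence logic over finite structures.

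Several questions remain. We do not know whether a successor function can replace the order in Theorem 16. The upper bound in Theorem 17 uses a machine simulation, and we have not settled whether it holds over infinite structures. The separation in Theorem 18 uses a vocabulary whose arity grows with $k$, and it would be interesting to obtain it for graphs. Finally, the number of dependence atoms in our translation grows with the sentence, and one may ask whether this is necessary when $k$ is fixed.
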